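\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\res{\mathrm{res}}
\newcommand\Dhat{\hat\Delta}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\B{{\mathcal B}}
\newcommand\F{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\I{{\mathcal I}}
\newcommand\K{{\mathcal K}}
\newcommand\NN{{\mathcal N}}
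\newcommand\OO{{\mathcal O}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\RR{{\mathcal R}}
\newcommand\TT{{\mathcal T}}
\newcommand\g{\mathfrak g}
\newcommand\qn[1]{\langle #1\rangle}

\begin{document}

\title{Cartan subproduct systems over monoids of dominant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple compact Lie group, $q>0$, and $\Lambda$ any monoid of dominant integral weights. We show that the Cuntz--Pimsner algebra of the subproduct system of $G_q$-modules $(V_\lambda)_{\lambda\in\Lambda}$ is the algebra of functions on a quantized homogeneous space of $G$. For singly generated $\Lambda$, Bhattacharjee, Giselsson and Neshveyev obtained this assuming a conjecture on Clebsch--Gordan coefficients. We prove their conjecture in full and find the exact rate of convergence in it. For the monoid of all dominant weights the Cuntz--Pimsner algebra is $C(G_q)$. In this case we also construct a composition series of the Toeplitz algebra and describe its gauge-invariant part as a continuous field over a compactified Weyl chamber.

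The main tool is valid for every compact quantum group: the Cuntz--Pimsner algebra of an equivariant subproduct system of simple modules always admits normal ordering.
\end{abstract}


\maketitle

\section*{Introduction}

A subproduct system~\cite{BM,SS} is a family of Hilbert spaces $H_n$ with compatible embeddings $H_{k+l}\subset H_k\otimes H_l$. Its creation operators $S_\xi$ generate the Toeplitz algebra, and when the spaces are finite dimensional, the quotient by the compacts is the Cuntz--Pimsner algebra~\cite{Vis}. Relations among the creation operators can be read off from the embeddings. The products $S_\zeta^*S_\xi$ are much harder to control, and it is usually difficult even to decide whether they can be approximated by linear combinations of products taken in the opposite order, a property known as normal ordering. The algebras have therefore been computed one family at a time, often with the help of a symmetry. Examples are the symmetric systems of Arveson~\cite{Arv}, the Temperley--Lieb systems of Habbestad and Neshveyev~\cite{HN} and, recently, a Motzkin system studied by Aiello and Brothier~\cite{AB}.

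Bhattacharjee, Giselsson and Neshveyev~\cite{BGN} considered the Cartan subproduct systems $(V_{n\lambda})_{n\ge0}$, formed by highest weight modules over the $q$-deformation $G_q$ of a simply connected semisimple compact Lie group $G$. Their main result~\cite[Theorem~3.11]{BGN} says, for $q\ge1$, that the Cuntz--Pimsner algebra is $C(G^\lambda_q\backslash G_q)$, where $G^\lambda$ is the stabilizer of a highest weight vector. It depends on a conjecture~\cite[Conjecture~3.6]{BGN} about the position of highest weight vectors in $V_\lambda\otimes V_{n\lambda}$ for large $n$, which they confirmed for $G=SU(N)$ when $\lambda$ is regular or a multiple of~$\omega_1$. Normal ordering for arbitrary subproduct systems had been claimed earlier by Andersson~\cite{And}; we refer to the introduction of~\cite{BGN} for the gaps in that work, as well as for the history of the conjecture at $q=1$. In the classical case more is known by other methods. Commutativity of the Cuntz--Pimsner algebra is an instance of the Arveson--Douglas conjecture covered by the theorem of Engli\v s and Eschmeier~\cite{EE}, and convergence of $\B(V_{n\lambda})$ to a flag manifold was established in various senses by Landsman~\cite{Lan}, Hawkins~\cite{Haw} and Rieffel~\cite{Rie}.

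In this paper we remove the hypothesis from the theorem of~\cite{BGN} and at the same time replace the ray $\Z_+\lambda$ by an arbitrary submonoid $\Lambda$ of the monoid $P_+$ of dominant integral weights. For $q\ge1$ the result (Theorem~\ref{thm:main}) reads
$$
\OO_{\Lambda,q}\cong C(G^\Lambda_q\backslash G_q),\qquad\text{in particular,}\qquad \OO_{P_+,q}\cong C(G_q),
$$
where $G^\Lambda$ is the common stabilizer of the highest weight vectors of $V_\lambda$, $\lambda\in\Lambda$. We also prove the conjecture itself for all $G$, $q$ and $\lambda$, and we determine the structure of the Toeplitz algebra over~$P_+$, the study of which was proposed in~\cite{BGN}.

As in~\cite{BGN}, the isomorphism is produced from a character and an ergodic action, and ergodicity is deduced from normal ordering. What is different is the source of normal ordering. We show that the error made in reordering $S^*_\zeta S_\xi$ is governed by a positive intertwiner whose partial trace is a difference of two ratios of quantum dimensions. Positivity forces the ratios to decrease, so they converge and the error tends to zero. No Lie theory is involved in this step.

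\smallskip

This argument occupies Section~\ref{sec:general}. It shows that for any compact quantum group and any equivariant subproduct system of pairwise nonisomorphic simple modules the action on the Cuntz--Pimsner algebra is ergodic (Theorem~\ref{thm:normal} and Corollary~\ref{cor:ergodic}).

In Section~\ref{sec:CG} we derive an exact identity for the weight components of a highest weight vector in $V_\lambda\otimes V_\mu$. It leads to the conjecture of~\cite{BGN} in a form that is uniform in $\mu$, with the optimal rate of convergence (Theorem~\ref{thm:conj}).

Section~\ref{sec:cartan} is devoted to the C$^*$-algebras of Cartan subproduct systems. After computing $\OO_{\Lambda,q}$, we apply the result to the faces of the Weyl chamber and obtain a composition series for the Toeplitz algebra over $P_+$ (Theorem~\ref{thm:series}). It resembles the one found by Upmeier for bounded symmetric domains~\cite{Upm}.

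Finally, in Section~\ref{sec:gauge} we turn to gauge-invariant subalgebras. We extend the compactification of Vaes and Vergnioux~\cite{VV} to all equivariant systems of simple modules. For the system over $P_+$ we get a compactification of the entire dual of $G_q$, and we compute all its fibers at infinity (Theorem~\ref{thm:field}).

\bigskip

\section{Equivariant subproduct systems of simple modules}\label{sec:general}

\subsection{Actions and quantum traces}
Our reference for compact quantum groups is~\cite{NT}. Let $G$ be one, with reduced C$^*$-algebra $C(G)$, comultiplication $\Delta$ and Haar state $h$. A $G$-module is a finite dimensional Hilbert space $H$ with a unitary representation $U\in\B(H)\otimes\C[G]$, and the tensor product of representations $U$ and $U'$ is $U_{13}U'_{23}$.

The algebra $\End_G(H)$ carries a canonical positive trace $\Tr_H$, whose value on a projection $p$ is the quantum dimension $\dim_qpH$. There are also partial traces
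$$
\Tr_H\otimes\iota\colon\End_G(H\otimes H')\to\End_G(H').
$$
They are given by applying to the first leg a positive functional on $\B(H)$ that does not depend on~$H'$, and $\Tr_{H\otimes H'}=\Tr_{H'}(\Tr_H\otimes\iota)$, see~\cite[Section~2.2]{NT}.

For an action $\alpha\colon A\to A\otimes C(G)$ on a unital C$^*$-algebra, $E=(\iota\otimes h)\alpha$ is a conditional expectation onto the fixed point algebra. The action is ergodic if this algebra is $\C1$. The next observation is standard.

\begin{lemma}\label{lem:injective}
If $G$ is coamenable and acts ergodically on $A$, then every unital equivariant $*$-homomorphism $\pi$ from $A$ to a nonzero $G$-C$^*$-algebra is injective.
\end{lemma}

\bp
By coamenability $\alpha$ is injective, so $E$ is faithful. If $\pi(a)=0$, then $\pi(E(a^*a))=E(\pi(a^*a))=0$. Since $E(a^*a)$ is a scalar, it is zero, and so $a=0$.
\ep

\subsection{Subproduct systems over monoids}
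Let $\Lambda$ be a submonoid of $\Z_+^r$. We write $\mu(i)$ for the coordinates of $\mu\in\Z^r$ and $\omega_1,\dots,\omega_r$ for the standard basis. A \emph{$G$-equivariant subproduct system} $\HH$ over $\Lambda$ consists of nonzero $G$-modules $(H_\lambda,U_\lambda)$, $\lambda\in\Lambda$, and isometric intertwiners $w_{\lambda,\mu}\colon H_{\lambda+\mu}\to H_\lambda\otimes H_\mu$. We require that $H_0=\C$ is the trivial module, $w_{0,\mu}$ and $w_{\mu,0}$ are the canonical maps, and
\begin{equation}\label{eq:coass}
(w_{\lambda,\mu}\otimes1)w_{\lambda+\mu,\nu}=(1\otimes w_{\mu,\nu})w_{\lambda,\mu+\nu}.
\end{equation}
Put $f_{\lambda,\mu}=w_{\lambda,\mu}w_{\lambda,\mu}^*$. The Toeplitz algebra $\TT_\HH$ is the C$^*$-algebra on $\F_\HH=\bigoplus_{\mu\in\Lambda}H_\mu$ generated by the operators
$$
S_\xi\zeta=w_{\lambda,\mu}^*(\xi\otimes\zeta)\qquad(\xi\in H_\lambda,\ \zeta\in H_\mu).
$$
They satisfy $S_\xi S_\zeta=S_{w_{\lambda,\mu}^*(\xi\otimes\zeta)}$. For $x\in\TT_\HH$ we denote by $x_\mu$ the restriction of $x$ to $H_\mu$.

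Given $T\in\B(H_\mu,H_{\mu'})$ and $\nu\in\Lambda$, let
$$
\psi_\nu(T)=w_{\mu',\nu}^*(T\otimes1)w_{\mu,\nu}\in\B(H_{\mu+\nu},H_{\mu'+\nu}).
$$
Let $\Psi(T)$ be the operator on $\F_\HH$ equal to $\psi_\nu(T)$ on $H_{\mu+\nu}$, $\nu\in\Lambda$, and to zero on the other summands. For $T=(\cdot,\zeta)\xi$ we get $\Psi(T)=S_\xi S_\zeta^*$, so $\Psi(T)$ always lies in $\TT_\HH$. In particular, if $(\xi_i)_i$ is an orthonormal basis in $H_\lambda$, then
$$
p_\lambda=\Psi(1_{H_\lambda})=\sum_iS_{\xi_i}S_{\xi_i}^*
$$
is the projection onto $\bigoplus_{\mu\in\lambda+\Lambda}H_\mu$. By~\eqref{eq:coass} we have $\psi_{\nu'}\psi_\nu=\psi_{\nu+\nu'}$, whence
\begin{equation}\label{eq:cut}
\Psi(T)p_{\mu+\nu}=\Psi(\psi_\nu(T)).
\end{equation}

\begin{definition}
The Cuntz--Pimsner algebra of $\HH$ is $\OO_\HH=\TT_\HH/\I_\HH$, where $\I_\HH$ is the closed ideal generated by $1-p_\lambda$, $\lambda\in\Lambda$. The image of $S_\xi$ in $\OO_\HH$ is denoted by $s_\xi$.
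\end{definition}

As $p_{\lambda+\mu}=\sum_iS_{\xi_i}p_\mu S_{\xi_i}^*$, it is enough to let $\lambda$ run through a set of generators of $\Lambda$. For $\Lambda=\Z_+$ the ideal is therefore generated by the projection onto $H_0$ and equals $\K(\F_\HH)$, so we recover the usual definition. The algebra $\OO_\HH$ is never zero: if we direct $\Lambda$ by declaring $\mu+\nu$ to be larger than $\mu$, then $\lim_\mu\|x_\mu\|=0$ for $x=y(1-p_\lambda)y'$ with monomials $y,y'$, and hence for all $x\in\I_\HH$.

Conjugation by $\bigoplus_\mu U_\mu$ defines an action $\alpha$ of $G$ on $\TT_\HH$. It is determined by $\alpha(S_\xi)=(S\otimes\iota)(U_\lambda(\xi\otimes1))$, and more generally
\begin{equation}\label{eq:action}
\alpha(\Psi(T))=(\Psi\otimes\iota)\big(U_{\mu'}(T\otimes1)U_\mu^*\big).
\end{equation}
The projections $p_\lambda$ are fixed, so $\alpha$ descends to $\OO_\HH$.

\subsection{Normal ordering}
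Assume now that all the modules $H_\lambda$ are simple, and put
$$
d(\lambda)=\dim_qH_\lambda,\qquad\delta_\lambda(\mu)=\frac{d(\lambda+\mu)}{d(\mu)}.
$$
The following lemma takes the place of the estimates for Jones--Wenzl projections used in~\cite{VV,HN}.

\begin{lemma}\label{lem:key}
For all $\lambda,\mu,\nu\in\Lambda$ we have $\delta_\lambda(\mu)\ge\delta_\lambda(\mu+\nu)$. Furthermore, if $x=S_\zeta^*S_\xi$ for unit vectors $\xi\in H_\lambda$ and $\zeta\in H_{\lambda'}$, and $\mu'=\mu+\lambda-\lambda'$ lies in $\Lambda$, then
\begin{equation}\label{eq:key}
\|\psi_\nu(x_\mu)-x_{\mu+\nu}\|^2\le d(\lambda)\big(\delta_\lambda(\mu)-\delta_\lambda(\mu+\nu)\big).
\end{equation}
\end{lemma}

\bp
Consider the intertwiner
$$
A=(w_{\lambda,\mu}^*\otimes1)(1\otimes w_{\mu,\nu})\colon H_\lambda\otimes H_{\mu+\nu}\to H_{\lambda+\mu}\otimes H_\nu.
$$
By~\eqref{eq:coass} we have $w^*_{\lambda+\mu,\nu}A=w^*_{\lambda,\mu+\nu}$. Hence the positive operator $B=A^*(1-f_{\lambda+\mu,\nu})A$ equals
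$$
(1\otimes w_{\mu,\nu}^*)(f_{\lambda,\mu}\otimes1)(1\otimes w_{\mu,\nu})-f_{\lambda,\mu+\nu}.
$$
Since $H_\mu$ is simple, $(\Tr_{H_\lambda}\otimes\iota)(f_{\lambda,\mu})$ is a scalar, and by applying $\Tr_{H_\mu}$ we see that this scalar is~$\delta_\lambda(\mu)$. The same holds with $\mu+\nu$ in place of $\mu$. Therefore
$$
(\Tr_{H_\lambda}\otimes\iota)(B)=\big(\delta_\lambda(\mu)-\delta_\lambda(\mu+\nu)\big)1,
$$
which proves the first claim.

We pass from the trace to the norm by the usual Pimsner--Popa argument. Let $Z$ be a simple submodule of the eigenspace of $B$ with eigenvalue $\|B\|$. By Frobenius reciprocity $H_{\mu+\nu}$ embeds into $\bar H_\lambda\otimes Z$, so $d(\mu+\nu)\le d(\lambda)\dim_qZ$. Consequently
$$
\|B\|\le\frac{\Tr_{H_\lambda\otimes H_{\mu+\nu}}(B)}{\dim_qZ}\le d(\lambda)\big(\delta_\lambda(\mu)-\delta_\lambda(\mu+\nu)\big).
$$

Now consider the contractions $A_\xi=(S_\xi\otimes1)w_{\mu,\nu}=A(\xi\otimes\cdot)$ and $A_\zeta=(S_\zeta\otimes1)w_{\mu',\nu}$, both with values in $H_{\lambda+\mu}\otimes H_\nu$. By definition, $\psi_\nu(x_\mu)=A_\zeta^*A_\xi$. On the other hand, $w^*_{\lambda+\mu,\nu}A_\xi$ and $w^*_{\lambda+\mu,\nu}A_\zeta$ are restrictions of $S_\xi$ and $S_\zeta$, so $x_{\mu+\nu}=A_\zeta^*f_{\lambda+\mu,\nu}A_\xi$. Thus the left side of~\eqref{eq:key} is at most $\|(1-f_{\lambda+\mu,\nu})A_\xi\|^2\le\|B\|$.
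\ep

\begin{theorem}\label{thm:normal}
Let $G$ be a compact quantum group and $\HH$ a $G$-equivariant subproduct system of simple modules over a submonoid $\Lambda\subset\Z_+^r$. Then
\begin{enumerate}
\item[(1)] the elements $s_\xi s_\zeta^*$ ($\xi\in H_\lambda$, $\zeta\in H_\mu$, $\lambda,\mu\in\Lambda$) span a dense subspace of $\OO_\HH$;
\item[(2)] if $\Lambda=\Z_+^r$, then the elements $S_\xi S_\zeta^*$ span a dense subspace of $\TT_\HH$.
\end{enumerate}
\end{theorem}

\bp
Let $\NN\subset\TT_\HH$ be the closed linear span of the elements $S_\xi S_\zeta^*$. It is self-adjoint, contains the generators, and is stable under left multiplication by creation operators and right multiplication by their adjoints. So in (2) it suffices to approximate by elements of $\NN$ every $x=S_\zeta^*S_\xi$ as in Lemma~\ref{lem:key}, and in (1) it suffices to do this modulo $\I_\HH$.

\smallskip

(1) For $\mu\in\lambda'+\Lambda$ the lemma gives
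$$
\|\Psi(x_\mu)-xp_\mu\|^2=\sup_\nu\|\psi_\nu(x_\mu)-x_{\mu+\nu}\|^2\le d(\lambda)\big(\delta_\lambda(\mu)-\inf\delta_\lambda\big).
$$
Since $\delta_\lambda$ is decreasing, its infima over $\Lambda$ and $\lambda'+\Lambda$ agree, so the right side can be made arbitrarily small. It remains to note that $x-xp_\mu\in\I_\HH$.

\smallskip

(2) Let $\bar\Z_+=\Z_+\cup\{\infty\}$. For $m\in\bar\Z_+^r$ and $N\in\Z_+$, denote by $m\wedge N$ the vector with coordinates $\min\{m(i),N\}$. As $\delta_\lambda$ is positive and decreasing, $\delta_\lambda(\nu)$ tends to $\inf_N\delta_\lambda(m\wedge N)$ when $\nu\in\Z_+^r$ tends to $m$. Hence $\delta_\lambda$ extends to a continuous function on the compact space $\bar\Z_+^r$, and by uniform continuity
$$
\varepsilon_N=\sup_{\nu\in\Z_+^r}\big(\delta_\lambda(\nu\wedge N)-\delta_\lambda(\nu)\big)\to0\quad\text{as}\quad N\to\infty.
$$

Take $N\ge\max_i\lambda'(i)$. For $\mu\in\{0,\dots,N\}^r$, the projection onto $\bigoplus_{\nu\wedge N=\mu}H_\nu$ is
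$$
\chi_\mu=p_\mu\prod_{i:\,\mu(i)<N}(1-p_{\mu+\omega_i}).
$$
This is a linear combination of projections $p_{\mu+\nu}$, so by~\eqref{eq:cut} the element $y=\sum_\mu\Psi(x_\mu)\chi_\mu$ lies in~$\NN$; here the sum is over $\mu\in\{0,\dots,N\}^r$ such that $\mu+\lambda-\lambda'\in\Z_+^r$. By the choice of $N$, the vector $\nu+\lambda-\lambda'$ lies in $\Z_+^r$ if and only if $(\nu\wedge N)+\lambda-\lambda'$ does. If this is not the case, then $x$ and~$y$ both vanish on $H_\nu$. Otherwise~\eqref{eq:key} applies, and we conclude that $\|x-y\|^2\le d(\lambda)\varepsilon_N$.
\ep

It follows that the normal ordering assumption in~\cite[Proposition~1.2]{BGN} is superfluous. We repeat the short argument from there in our setting.

\begin{corollary}\label{cor:ergodic}
If the modules $H_\lambda$, $\lambda\in\Lambda$, are simple and pairwise nonisomorphic, then $G$ acts ergodically on $\OO_\HH$.
\end{corollary}

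\bp
By~\eqref{eq:action}, for $T\in\B(H_\mu,H_{\mu'})$ we have $E(\Psi(T))=\Psi(T')$ for an intertwiner $T'\colon H_\mu\to H_{\mu'}$. Hence $E(\Psi(T))$ is zero if $\mu\ne\mu'$, and is a multiple of $p_\mu$ if $\mu=\mu'$. In both cases its image in~$\OO_\HH$ is a scalar. Now apply Theorem~\ref{thm:normal}(1).
\ep

\subsection{Deformations of semisimple compact Lie groups}\label{ssec:DJ}
From now on, except in Section~\ref{ssec:compact}, $G$ is a simply connected semisimple compact Lie group and $q>0$. We keep the conventions of~\cite[Section~1.4]{BGN}. Thus, $\Pi=\{\alpha_1,\dots,\alpha_r\}$ is the set of simple roots, $P$ is the weight lattice with its invariant scalar product, and $P_+$ is identified with $\Z_+^r$ by means of the fundamental weights $\omega_i$. Let $Q_+$ be the monoid generated by $\Pi$, let $\rho$ be half the sum of the positive roots, and put
$$
c(\gamma)=(\gamma,\gamma+2\rho)\quad\text{for}\quad\gamma\in P.
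$$

The Hopf $*$-algebra $U_q\g$ has generators $E_i,F_i,K_i^{\pm1}$, where $K_i$ acts on a weight space $V(\gamma)$ by~$q^{(\gamma,\alpha_i)}$ (so $K_i=1$ if $q=1$), and
$$
\Dhat_q(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Dhat_q(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i.
$$
Let $U^+$ and $U^-$ be the unital subalgebras generated by the $E_i$ and the $F_i$, respectively. The antipode satisfies $\hat S_q(E_i)=-K_i^{-1}E_i$. Therefore a vector $v$ in a tensor product of two modules is annihilated by all the $E_i$ if and only if
\begin{equation}\label{eq:singular}
(1\otimes X)v=(\hat S_q(X)\otimes1)v\quad\text{for all}\quad X\in U^+.
\end{equation}

The compact quantum group $G_q$ is coamenable~\cite[Theorem~2.7.14]{NT}. Its simple modules are the highest weight modules $V_\lambda$, $\lambda\in P_+$, and in each of them we fix a highest weight unit vector~$\xi_\lambda$. The conditions $w_{\lambda,\mu}\xi_{\lambda+\mu}=\xi_\lambda\otimes\xi_\mu$ define, for every submonoid $\Lambda\subset P_+$, the \emph{Cartan subproduct system} $(V_\lambda)_{\lambda\in\Lambda}$. We denote its algebras by $\TT_{\Lambda,q}$ and $\OO_{\Lambda,q}$.

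For $q\ne1$ we need three standard properties of the universal $R$-matrix, see~\cite[Theorem~4.1.2]{Lus}, \cite[Sections~8.3, 8.4]{KS} and~\cite[Section~2.6]{NT}:
\begin{enumerate}
\item[(R1)] $\RR\Dhat_q(X)=\Dhat_q^{\mathrm{op}}(X)\RR$ for $X\in U_q\g$;
\item[(R2)] $\RR=\QQ\Theta$, where $\QQ$ acts on $V(\gamma)\otimes V'(\gamma')$ by $q^{(\gamma,\gamma')}$, and $\Theta=\sum_{\beta\in Q_+}\Theta_\beta$ with $\Theta_0=1$ and $\Theta_\beta\in U^-\otimes U^+$ of weight $(-\beta,\beta)$;
\item[(R3)] $\RR^*\RR=\RR_{21}\RR$ acts on any copy of $V_\nu$ in $V_\lambda\otimes V_\mu$ by $q^{c(\nu)-c(\lambda)-c(\mu)}$.
\end{enumerate}
For $q=1$ we use instead root vectors $X_\alpha$, $\alpha>0$, normalized by $(X_\alpha,X_\alpha^*)=1$. Then $[X_\alpha,X_\alpha^*]$ acts on $V(\gamma)$ by $(\gamma,\alpha)$. As the Casimir element acts on $V_\lambda$ by $c(\lambda)$, we have
\begin{equation}\label{eq:casimir}
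2\sum_{\alpha>0}X_\alpha^*X_\alpha=c(\lambda)-c(\gamma)\quad\text{on}\quad V_\lambda(\gamma).
\end{equation}

Let $S\subset\Pi$ and let $L\subset P$ be a subgroup orthogonal to $S$. These data define a quantum subgroup $K^{S,L}_q\subset G_q$, generated by $E_i,F_i$ for $\alpha_i\in S$ and by the annihilator of $L$ in the maximal torus~\cite{NT2}. Write $C_{\zeta,\xi}\in\C[G_q]$ for the matrix coefficient $(\cdot\,\xi,\zeta)$. The C$^*$-algebra $C(K^{S,L}_q\backslash G_q)$ of left $K^{S,L}_q$-invariant elements of $C(G_q)$ is the closure of the $*$-algebra $\C[K^{S,L}_q\backslash G_q]$ spanned by the elements $C_{\zeta,\xi}$ such that $\zeta$ has weight in $L$ and $E_i\zeta=F_i\zeta=0$ for $\alpha_i\in S$. For $L=0$ we get the Levi subgroup $K^S_q$, and for the largest possible $L$ its semisimple part $\tilde K^S_q$.

Finally, the formulas $K_i\mapsto K_i$, $E_i\mapsto q_i^{-1}F_iK_i$, $F_i\mapsto q_iK_i^{-1}E_i$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$, define an isomorphism of Hopf $*$-algebras $U_{q^{-1}}\g\cong U_q\g$. It changes the signs of weights, exchanges highest and lowest weight vectors and respects the subgroups $K^{S,L}$. This reduces our questions to the case $q\ge1$.

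\bigskip

\section{Highest weight vectors in tensor products}\label{sec:CG}

For a real number $t$, put $\qn t=(q^{2t}-1)/(q^2-1)$ if $q\ne1$, and $\qn t=t$ if $q=1$. This is an increasing function of $t$ vanishing at $0$.

\subsection{An identity for Clebsch--Gordan coefficients}
The idea of testing a highest weight vector against the Casimir element, or against $\RR_{21}\RR$, is familiar from the linear equation for the fusion operator~\cite{ABRR}. Combined with unitarity it gives a sum rule with nonnegative terms.

\begin{proposition}\label{prop:identity}
Let $q>0$ and let $v\in V_\lambda\otimes V_\mu$ be a highest weight unit vector of weight $\nu$. For $\beta\in Q_+$, denote by $v_\beta$ the component of $v$ in $V_\lambda\otimes V_\mu(\mu-\beta)$. Then
\begin{equation}\label{eq:identity}
\sum_{\beta\in Q_+}\qn{(\nu+2\rho,\beta)}\,\|v_\beta\|^2=\Big\langle\frac{c(\lambda)-c(\nu-\mu)}{2}\Big\rangle.
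\end{equation}
\end{proposition}

\bp
Put $\gamma=\nu-\mu$, so that $v_\beta\in V_\lambda(\gamma+\beta)\otimes V_\mu(\mu-\beta)$.

If $q=1$, then $(1\otimes X_\alpha)v=-(X_\alpha\otimes1)v$ for all $\alpha>0$. Summing the squares of the norms and using~\eqref{eq:casimir} we get
$$
\sum_\beta\big(c(\mu)-c(\mu-\beta)\big)\|v_\beta\|^2=\sum_\beta\big(c(\lambda)-c(\gamma+\beta)\big)\|v_\beta\|^2.
$$
This is~\eqref{eq:identity}, because $c(\mu)-c(\mu-\beta)+c(\gamma+\beta)=c(\gamma)+2(\nu+2\rho,\beta)$.

Assume $q\ne1$. Let $D$ be the operator on $V_\lambda$ obtained by applying the map $a\otimes b\mapsto a\hat S_q(b)$ to~$\Theta$; only finitely many $\Theta_\beta$ contribute. By~\eqref{eq:singular} we have $\Theta v=(D\otimes1)v$. The operator $D$ is a form of the quantum Casimir operator, cf.~\cite[Section~6.1]{Lus}, and we claim that
\begin{equation}\label{eq:D}
D=q^{c(\kappa)-c(\lambda)}\quad\text{on}\quad V_\lambda(\kappa).
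\end{equation}
Indeed, (R1) and (R2) give
$$
\Theta(E_i\otimes1+K_i\otimes E_i)=(E_i\otimes1+K_i^{-1}\otimes E_i)\Theta.
$$
Under $a\otimes b\mapsto a\hat S_q(b)$ the left side becomes zero and the right side becomes $E_iD-K_i^{-1}DK_i^{-1}E_i$. As $D$ preserves weights, we obtain $E_iD=K_i^{-2}DE_i$. Now~\eqref{eq:D} is clear for $\kappa=\lambda$. Let $\xi\in V_\lambda(\kappa)$ with $\kappa\ne\lambda$, and assume that~\eqref{eq:D} is known for all higher weights. Since $c(\kappa+\alpha_i)=c(\kappa)+2(\kappa+\alpha_i,\alpha_i)$, we get $E_iD\xi=q^{c(\kappa)-c(\lambda)}E_i\xi$ for all $i$. A vector in $V_\lambda(\kappa)$ annihilated by all the $E_i$ is zero, so~\eqref{eq:D} follows.

As $(\kappa,\nu-\kappa)+c(\kappa)=(\nu+2\rho,\kappa)$, we conclude that
$$
\RR v=\QQ(D\otimes1)v=\sum_\beta q^{(\nu+2\rho,\gamma+\beta)-c(\lambda)}v_\beta.
$$
On the other hand, $\|\RR v\|^2=q^{c(\nu)-c(\lambda)-c(\mu)}$ by (R3), and $c(\nu)-c(\mu)=2(\nu+2\rho,\gamma)-c(\gamma)$. Hence
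$$
\sum_\beta q^{2(\nu+2\rho,\beta)}\|v_\beta\|^2=q^{c(\lambda)-c(\gamma)}.
$$
Subtracting $\sum_\beta\|v_\beta\|^2=1$ and dividing by $q^2-1$ we get~\eqref{eq:identity}.
\ep

The same operators control the projection onto the Cartan component.

\begin{lemma}\label{lem:cartan}
Let $q\ge1$ and $\lambda\in P_+$. There is $C>0$ such that
$$
\|f_{\lambda,\mu}(\xi\otimes\xi_\mu)\|^2\le\frac{C}{\qn{(\mu,\beta)}}
$$
for all $\mu\in P_+$ and $\beta\in Q_+$ with $(\mu,\beta)>0$ and all unit vectors $\xi\in V_\lambda(\lambda-\beta)$.
\end{lemma}

\bp
For $q>1$ we have $\RR(\xi\otimes\xi_\mu)=q^{(\lambda-\beta,\mu)}\xi\otimes\xi_\mu$ by (R2), and $\RR^*\RR\ge q^{2(\lambda,\mu)}f_{\lambda,\mu}$ by (R3). Hence $\|f_{\lambda,\mu}(\xi\otimes\xi_\mu)\|^2\le q^{-2(\mu,\beta)}$, and we can take $C=(q^2-1)^{-1}$.

For $q=1$, let $\Omega\in\g\otimes\g$ be the invariant tensor defined by the scalar product. It satisfies $f_{\lambda,\mu}\Omega=(\lambda,\mu)f_{\lambda,\mu}$ and
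$$
\Omega(\xi\otimes\xi_\mu)=(\lambda-\beta,\mu)\,\xi\otimes\xi_\mu+\sum_{\alpha>0}X_\alpha\xi\otimes X_\alpha^*\xi_\mu.
$$
The terms of the last sum are mutually orthogonal, and $\|X_\alpha^*\xi_\mu\|^2=(\mu,\alpha)$. If $X_\alpha\xi\ne0$, then $\beta-\alpha\in Q_+$ and so $(\mu,\alpha)\le(\mu,\beta)$. Applying $f_{\lambda,\mu}$ we therefore get
$$
(\mu,\beta)^2\|f_{\lambda,\mu}(\xi\otimes\xi_\mu)\|^2\le(\mu,\beta)\sum_{\alpha>0}\|X_\alpha\xi\|^2,
$$
and the sum on the right is bounded in terms of $\lambda$.
\ep

\subsection{Rate of convergence}
As in~\cite{BGN}, let $P^h_\mu$ be the projection of $V_\mu$ onto $\C\xi_\mu$, and let $P^h_{\lambda,\mu}$ be the projection of $V_\lambda\otimes V_\mu$ onto the span of its highest weight vectors. For $\mu\in P_+\setminus\{0\}$ put
$$
a(\lambda,\mu)=\|(1-1\otimes P^h_\mu)P^h_{\lambda,\mu}\|,\qquad b(\lambda,\mu)=\big\|f_{\lambda,\mu}\big((1-P^h_\lambda)\otimes P^h_\mu\big)\big\|,
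$$
$$
\ell(\mu)=\min\{(\mu,\alpha_i):\mu(i)>0\}.
$$
For $q\ge1$, \cite[Conjecture~3.6]{BGN} asserts that $a(\lambda,n\lambda)$ and $b(\lambda,n\lambda)$ tend to zero, exponentially fast if $q>1$. For $q\le1$ it makes the corresponding assertion about lowest weight vectors, which is equivalent to the previous one for $q^{-1}$.

\begin{theorem}\label{thm:conj}
Let $q\ge1$ and $\lambda\in P_+$. There is $C>0$ such that, for all $\mu\in P_+\setminus\{0\}$,
\begin{enumerate}
\item[(1)] $a(\lambda,\mu)^2\le C/\qn{\ell(\mu)}$;
\item[(2)] $b(\lambda,\mu)^2\le C/\qn{\ell(\mu)}$, provided $\mu(i)>0$ whenever $\lambda(i)>0$.
\end{enumerate}
In particular, \cite[Conjecture~3.6]{BGN} holds for all $G$, $q>0$ and $\lambda$. Moreover, for $\lambda\ne0$ and $n\ge1$ both $a(\lambda,n\lambda)$ and $b(\lambda,n\lambda)$ lie between two positive constant multiples of $q^{-n\ell(\lambda)}$ if $q>1$, and of $n^{-1/2}$ if $q=1$.
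\end{theorem}

\bp
All the projections involved commute with the maximal torus, so the norms can be computed on weight vectors. Note also that if $\mu-\beta$ is a weight of $V_\mu$ and $\beta\ne0$, then $\beta\in\alpha_i+Q_+$ for some $i$ with $\mu(i)>0$, since $V_\mu=U^-\xi_\mu$ and $F_i\xi_\mu=0$ when $\mu(i)=0$.

(1) Let $v$ and $\nu$ be as in Proposition~\ref{prop:identity}. We have to estimate $\|v-v_0\|$. It is well-known that $\nu-\mu$ must be a weight of $V_\lambda$. Hence there are constants $C_1,C_2>0$, independent of $\mu$ and $\nu$, such that the right side of~\eqref{eq:identity} is at most $C_1$ and $(\nu+2\rho,\alpha_i)\ge(\mu,\alpha_i)-C_2$ for all $i$. If $\beta\ne0$ and $v_\beta\ne0$, choose $i$ as above. As $\nu+2\rho$ is dominant,
$$
(\nu+2\rho,\beta)\ge(\nu+2\rho,\alpha_i)\ge\ell(\mu)-C_2.
$$
Thus~\eqref{eq:identity} gives $\qn{\ell(\mu)-C_2}\|v-v_0\|^2\le C_1$. The ratio $\qn t/\qn{t-C_2}$ is bounded for $t\ge C_2+1$, so this proves (1) when $\ell(\mu)\ge C_2+1$. For the other $\mu$ it is enough to use that $a(\lambda,\mu)\le1$.

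(2) If $\lambda-\beta$ is a weight of $V_\lambda$ and $\beta\ne0$, then $\beta\in\alpha_i+Q_+$ with $\lambda(i)>0$. Then $\mu(i)>0$, so $(\mu,\beta)\ge\ell(\mu)$, and Lemma~\ref{lem:cartan} applies.

Since $\ell(n\lambda)=n\ell(\lambda)$, and the conjecture is trivial for $\lambda=0$, only the lower bounds remain. Let $\mu=n\lambda$ and choose $i$ with $(\lambda,\alpha_i)=\ell(\lambda)$. The subspace of $V_\lambda\otimes V_\mu$ of weight $\nu=\lambda+\mu-\alpha_i$ has an orthonormal basis of the form $\xi\otimes\xi_\mu$, $\xi_\lambda\otimes\zeta$. It meets the Cartan component in a line, and the orthogonal line is spanned by a highest weight unit vector $v=v_0+v_{\alpha_i}$. By~\eqref{eq:identity},
$$
\|f_{\lambda,\mu}(\xi\otimes\xi_\mu)\|^2=1-\|v_0\|^2=\|v_{\alpha_i}\|^2=\frac{\qn{(\lambda,\alpha_i)}}{\qn{(\lambda+\mu,\alpha_i)}}=\frac{\qn{\ell(\lambda)}}{\qn{(n+1)\ell(\lambda)}}.
$$
This number is a lower bound for both $a(\lambda,\mu)^2$ and $b(\lambda,\mu)^2$.
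\ep

\bigskip

\section{C\texorpdfstring{$^*$}{*}-algebras of Cartan subproduct systems}\label{sec:cartan}

Given a submonoid $\Lambda\subset P_+$, put
$$
S=\{\alpha\in\Pi:(\lambda,\alpha)=0\ \text{for all}\ \lambda\in\Lambda\},\qquad L=\Lambda-\Lambda,\qquad G^\Lambda_q=K^{S,L}_q.
$$
For $\Lambda=\Z_+\lambda$ this is the quantum group $G^\lambda_q$ of~\cite{BGN}. Fix $\lambda_0\in\Lambda$ such that $\lambda_0(i)>0$ for all $\alpha_i\notin S$.

\subsection{Functions on homogeneous spaces}
For $\eta\in V_\lambda$ write $z_\eta=C_{\xi_\lambda,\eta}\in\C[G_q]$. The next lemma is a variant of~\cite[Corollary~3.2]{BGN} and of Stokman's theorem on quantized flag manifolds~\cite{Sto}. We derive it from the description of highest weight vectors that goes back to~\cite{PRV}.

\begin{lemma}\label{lem:span}
For every $q>0$, the algebra $\C[G^\Lambda_q\backslash G_q]$ is spanned by the elements $z_\eta z_{\eta'}^*$ with $\eta\in V_\lambda$, $\eta'\in V_\mu$ and $\lambda,\mu\in\Lambda$. Those with $\lambda=\mu$ span $\C[K^S_q\backslash G_q]$.
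\end{lemma}

\bp
These elements clearly belong to the respective algebras. Conversely, let $V$ be a $G_q$-module, $\xi\in V$, and let $\zeta\in V$ be a nonzero vector of weight $\gamma\in L$ such that $E_i\zeta=0$ for $\alpha_i\in S$. Choose $\mu\in\Lambda$ with $\lambda=\gamma+\mu\in\Lambda$. Adding a multiple of $\lambda_0$ to $\mu$, we may assume that $E_i^{\mu(i)+1}\zeta=0$ for all~$i$.

The annihilator of $\xi_\mu$ in $U^-$ is $\sum_iU^-F_i^{\mu(i)+1}$, see~\cite[Chapter~5]{Jan}. The anti-automorphism of~$U_q\g$ that exchanges $E_i$ and $F_i$ and fixes $K_i$ turns the dual space $V_\mu^*$ into a copy of $V_\mu$ with highest weight vector $\phi=(\cdot,\xi_\mu)$. Hence every element of $V_\mu^*$ has the form $\phi\circ X$ with $X\in U^+$, and $\phi\circ X=0$ exactly when $X\in\sum_iE_i^{\mu(i)+1}U^+$. For such $X$ we have $\hat S_q(X)\zeta=0$. We can therefore define $v\in V\otimes V_\mu$ by
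$$
(1\otimes(\phi\circ X))v=\hat S_q(X)\zeta\qquad(X\in U^+).
$$
This vector has weight $\lambda$ and satisfies~\eqref{eq:singular}, so $v=j\xi_\lambda$ for an intertwiner $j\colon V_\lambda\to V\otimes V_\mu$.

Let $(\eta_k)_k$ be an orthonormal basis in $V_\mu$ with $\eta_1=\xi_\mu$. Then $v=\sum_l\zeta_l\otimes\eta_l$ with $\zeta_1=\zeta$, and by unitarity of the matrix $(C_{\eta_l,\eta_k})_{l,k}$ we get
$$
\sum_kz_{j^*(\xi\otimes\eta_k)}z_{\eta_k}^*=\sum_kC_{v,\xi\otimes\eta_k}C_{\eta_1,\eta_k}^*=\sum_{k,l}C_{\zeta_l,\xi}C_{\eta_l,\eta_k}C_{\eta_1,\eta_k}^*=C_{\zeta,\xi}.
$$
This proves the first claim. The second one is the case $\gamma=0$.
\ep

\subsection{Cuntz--Pimsner algebras}
We first extend~\cite[Lemma~3.4]{BGN} to our setting.

\begin{lemma}\label{lem:char}
For $q\ge1$, there is a character $\varphi$ on $\OO_{\Lambda,q}$ such that $\varphi(s_\eta)=(\eta,\xi_\lambda)$ for all $\lambda\in\Lambda$ and $\eta\in V_\lambda$.
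\end{lemma}

\bp
We may assume that $\Lambda\ne0$. Every finite subset of $L$ has a translate inside $\Lambda$, so the abelian group $L$ has a F\o lner sequence $(Y_n)_n$ with $Y_n\subset n\lambda_0+\Lambda$. Consider the unit vectors
$$
u_n=|Y_n|^{-1/2}\sum_{\mu\in Y_n}\xi_\mu
$$
in the Fock space. As $S_{\xi_\lambda}\xi_\mu=\xi_{\lambda+\mu}$, we have $\|S_{\xi_\lambda}u_n-u_n\|\to0$. Since $S_{\xi_\lambda}$ is a contraction, this implies that $\|S^*_{\xi_\lambda}u_n-u_n\|\to0$. If $\eta\in V_\lambda$ is orthogonal to $\xi_\lambda$, then $S_\eta^*u_n=0$, and by Theorem~\ref{thm:conj}(2)
$$
\|S_\eta u_n\|\le\|\eta\|\max_{\mu\in Y_n}b(\lambda,\mu)\to0.
$$
It follows that for every $x\in\TT_{\Lambda,q}$ there is a number $\varphi(x)$ with $\|xu_n-\varphi(x)u_n\|\to0$. Then $\varphi$ is a character with $\varphi(S_\eta)=(\eta,\xi_\lambda)$. In particular, $\varphi(p_\lambda)=1$, so $\varphi$ factors through $\OO_{\Lambda,q}$.
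\ep

To cover $q\le1$ we need coherent lowest weight vectors. Fix a reduced decomposition of the longest element $w_0$ of the Weyl group. Let $\zeta_\lambda\in V_\lambda$ be obtained from $\xi_\lambda$ by applying, along this decomposition, the largest powers of the $F_i$ giving a nonzero result, and then dividing by the norm. If $\xi$ and $\xi'$ are highest weight vectors of weights $k$ and $l$ for the $i$th copy of quantum~$\mathfrak{sl}_2$, then $F_i^{k+l}(\xi\otimes\xi')$ is a positive multiple of $F_i^k\xi\otimes F_i^l\xi'$. Hence $w_{\lambda,\mu}\zeta_{\lambda+\mu}=\zeta_\lambda\otimes\zeta_\mu$. Put $\bar\Lambda=-w_0\Lambda$.

\begin{theorem}\label{thm:main}
Let $G$ be a simply connected semisimple compact Lie group, $q>0$, and let $\Lambda\subset P_+$ be any submonoid. There are $G_q$-equivariant isomorphisms
\begin{enumerate}
\item[(1)] $\OO_{\Lambda,q}\cong C(G^\Lambda_q\backslash G_q)$, $s_\eta\mapsto C_{\xi_\lambda,\eta}$ ($\eta\in V_\lambda$, $\lambda\in\Lambda$), for $q\ge1$;
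\item[(2)] $\OO_{\Lambda,q}\cong C(G^{\bar\Lambda}_q\backslash G_q)$, $s_\eta\mapsto C_{\zeta_\lambda,\eta}$ ($\eta\in V_\lambda$, $\lambda\in\Lambda$), for $q\le1$.
\end{enumerate}
In particular, $\OO_{P_+,q}\cong C(G_q)$ for all $q>0$.
\end{theorem}

\bp
(1) Following the proof of~\cite[Theorem~3.11]{BGN}, consider the unital equivariant $*$-homomorphism
$$
\pi=(\varphi\otimes\iota)\alpha\colon\OO_{\Lambda,q}\to C(G_q),
$$
where $\varphi$ is given by Lemma~\ref{lem:char}. It maps $s_\eta$ to $z_\eta$, so its image is $C(G^\Lambda_q\backslash G_q)$ by Lemma~\ref{lem:span}. It is injective by Corollary~\ref{cor:ergodic} and Lemma~\ref{lem:injective}.

(2) The isomorphism $G_q\cong G_{q^{-1}}$ from Section~\ref{ssec:DJ} turns $(V_\lambda)_{\lambda\in\Lambda}$ into the Cartan subproduct system of $G_{q^{-1}}$ over $\bar\Lambda$, with highest weight vectors $\zeta_\lambda$. So (2) follows from (1).
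\ep

\subsection{A composition series for the Toeplitz algebra}
Let $q\ge1$ and $\TT=\TT_{P_+,q}$. We now let $S$ be an arbitrary subset of $\Pi$ and consider the face
$$
\Lambda_S=\{\lambda\in P_+:(\lambda,\alpha)=0\ \text{for all}\ \alpha\in S\}.
$$
Then $G_q^{\Lambda_S}=\tilde K^S_q$. The projection onto $\bigoplus_{\mu\in\Lambda_S}V_\mu$ is $e_S=\prod_{\alpha_i\in S}(1-p_{\omega_i})\in\TT$, and $e_Se_{S'}=e_{S\cup S'}$. For $0\le k\le r$, denote by $I_k$ the closed ideal of $\TT$ generated by the projections $e_S$ with $|S|=r-k$, that is, by the faces of dimension $k$. Put $I_{-1}=0$.

\begin{theorem}\label{thm:series}
For $q\ge1$, the $G_q$-invariant ideals
$$
\K\Big(\bigoplus_{\mu\in P_+}V_\mu\Big)=I_0\subset I_1\subset\dots\subset I_r=\TT_{P_+,q}
$$
satisfy $I_k/I_{k-1}=\bigoplus_{|S|=r-k}B_S$, where $B_S$ has a full corner equivariantly isomorphic to $C(\tilde K^S_q\backslash G_q)$. In particular, $\TT_{P_+,q}$ is of type~I, and as a set its spectrum is the disjoint union of the spectra of the algebras $C(\tilde K^S_q\backslash G_q)$, $S\subset\Pi$.
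\end{theorem}

\bp
For $\xi\in V_\lambda$ we have $e_SS_\xi=S_\xi e_S$ if $\lambda\in\Lambda_S$, and $e_SS_\xi=0$ otherwise. Hence, for $\zeta\in V_\mu$,
\begin{equation}\label{eq:corner}
e_SS_\xi S_\zeta^*e_{S'}=\begin{cases}S_\xi e_{S\cup S'}S_\zeta^*,&\text{if}\ \lambda\in\Lambda_S\ \text{and}\ \mu\in\Lambda_{S'},\\0,&\text{otherwise}.\end{cases}
\end{equation}
By Theorem~\ref{thm:normal}(2), these elements span a dense subspace of $e_S\TT e_{S'}$. So if $J_S$ denotes the closed ideal generated by $e_S$, then $J_S\cap J_{S'}=J_SJ_{S'}=J_{S\cup S'}$. It follows that the images $B_S$ of the ideals $J_S$ with $|S|=r-k$ in $\TT/I_{k-1}$ are mutually orthogonal, with sum $I_k/I_{k-1}$. It also follows that $J_S\cap I_{k-1}$ is generated by the projections $e_S(1-p_{\omega_j})$, $\alpha_j\notin S$.

Taking $S'=S$ in~\eqref{eq:corner} we see that $e_S\TT e_S=\TT_{\Lambda_S,q}$. The projections $e_S(1-p_{\omega_j})$ lie in this corner, so $e_S(J_S\cap I_{k-1})e_S$ is the ideal they generate in it. As the weights $\omega_j$ with $\alpha_j\notin S$ generate~$\Lambda_S$, this ideal is the kernel of $\TT_{\Lambda_S,q}\to\OO_{\Lambda_S,q}$. Therefore the full corner $e_SB_Se_S$ is $\OO_{\Lambda_S,q}$, which is $C(\tilde K^S_q\backslash G_q)$ by Theorem~\ref{thm:main}.

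The ideal $I_0$ is the algebra of compact operators, because $e_\Pi$ is the projection onto $V_0$ and $S_\xi e_\Pi S_\zeta^*=(\cdot,\zeta)\xi$. The last statement holds since $C(G_q)$, and hence each of its C$^*$-subalgebras, is of type~I, see~\cite{NT2}.
\ep

\bigskip

\section{Gauge-invariant part of the Toeplitz algebra}\label{sec:gauge}

\subsection{Compactifications}\label{ssec:compact}
Let $\HH$ be a subproduct system of simple modules over $\Z_+^r$, equivariant for an arbitrary compact quantum group. The grading of $\F_\HH$ defines a gauge action of $\T^r$ on $\TT_\HH$, with fixed point algebra
$$
\TT_\HH^{(0)}=\TT_\HH\cap\Big(\ell^\infty\text{-}\bigoplus_\mu\B(H_\mu)\Big).
$$
By averaging over $\T^r$ we get from Theorem~\ref{thm:normal}(2) that
\begin{equation}\label{eq:core}
\TT^{(0)}_\HH=\overline{\operatorname{span}}\{\Psi(T):T\in\B(H_\mu),\ \mu\in\Z_+^r\}.
\end{equation}
This unital algebra contains every summand $\B(H_\mu)$, since $T=\Psi(T)\prod_i(1-p_{\mu+\omega_i})$. It therefore defines a compactification of the discrete quantum space with function algebra $c_0\text{-}\bigoplus_\mu\B(H_\mu)$. For $r=1$ this is the compactification introduced by Vaes and Vergnioux~\cite{VV} in the case of free orthogonal quantum groups.

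\begin{corollary}
Let $\HH=(H_n)_{n\ge0}$ be an equivariant subproduct system of simple modules over any compact quantum group. Consider the space of sequences $x_n\in\B(H_n)$ such that $x_{n+k}=\psi_k(x_n)$ for all sufficiently large $n$ and all $k\ge0$. Its norm closure is a C$^*$-algebra, equal to $\TT^{(0)}_\HH$.
\end{corollary}

\bp
Every $\Psi(T)$, $T\in\B(H_n)$, is such a sequence. Conversely, such a sequence differs from $\Psi(x_n)$, for large $n$, in finitely many terms. So the result follows from~\eqref{eq:core}.
\ep

This was proved in~\cite[Theorem~4.1]{HN} for Temperley--Lieb systems and, conditionally, in~\cite[Theorem~4.5]{BGN} for Cartan systems with $q>1$. For $q=1$ a closely related inductive limit was constructed in~\cite{Haw}.

\subsection{A continuous field over the compactified Weyl chamber}
We return to $G_q$, with $q\ge1$, and to $\TT=\TT_{P_+,q}$. Let $\bar P_+=\bar\Z_+^r$. The projections $p_\lambda$ generate a copy of $C(\bar P_+)$ in the center of $\TT^{(0)}$, and our goal is to find the fibers of $\TT^{(0)}$ over $\bar P_+$. Limits as $\mu\to m$ are taken over $\mu\in P_+$; for $m\in P_+$ the limit is just the value at $m$.

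Fix $m\in\bar P_+$ and put
$$
S=\{\alpha_i:m(i)<\infty\},\qquad\mu_0=\sum_{\alpha_i\in S}m(i)\omega_i.
$$
The weights sufficiently close to $m$ lie in $\mu_0+\Lambda_S$. For $\mu\in P_+$, let $M_\mu$ be the sum of the spaces $V_\mu(\mu-\beta)$ with $\beta\in\Z_+S$. This is the simple $K^S_q$-module generated by $\xi_\mu$. Put $M=M_{\mu_0}$ and denote by $W$ the representation of $K^S_q$ on $M$. With $\res\colon C(G_q)\to C(K^S_q)$ the restriction map, consider the induced algebra
$$
A_m=\Ind^{G_q}_{K^S_q}\B(M)=\{a\in\B(M)\otimes C(G_q):(\iota\otimes(\res\otimes\iota)\Delta)(a)=W_{12}a_{13}W_{12}^*\}.
$$
If $m\in P_+$, then $A_m\cong\B(V_m)$. If all coordinates of $m$ are $0$ or $\infty$, then $A_m=C(K^S_q\backslash G_q)$. For $q=1$ and arbitrary $m$ we get the endomorphism algebra of the homogeneous vector bundle over $K^S\backslash G$ with fiber $M$.

For $\nu\in\Lambda_S$ we have $M_\nu=\C\xi_\nu$. Hence $M\otimes\xi_\nu$ is the simple $K^S_q$-module generated by $\xi_{\mu_0}\otimes\xi_\nu$, that is, it equals $w_{\mu_0,\nu}M_{\mu_0+\nu}$. For $\mu=\mu_0+\nu$ we thus get an isometry $j_\mu\colon M\to V_\mu$ with image~$M_\mu$ such that $w_{\mu_0,\nu}j_\mu\eta=\eta\otimes\xi_\nu$. By~\eqref{eq:coass},
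\begin{equation}\label{eq:j}
w_{\mu,\nu'}j_{\mu+\nu'}\eta=j_\mu\eta\otimes\xi_{\nu'}\qquad(\eta\in M,\ \nu'\in\Lambda_S).
\end{equation}
Tensoring $W$ on the right by a one-dimensional representation does not change the action $T\mapsto W(T\otimes1)W^*$. Therefore the map $\B(V_\mu)\to\B(M)$, $T\mapsto j_\mu^*Tj_\mu$, is $K^S_q$-equivariant.

\begin{lemma}\label{lem:symbol}
The limit $\varphi_m(x)=\lim_{\mu\to m}j_\mu^*x_\mu j_\mu$ exists for all $x\in\TT^{(0)}$ and defines a unital $K^S_q$-equivariant $*$-homomorphism $\TT^{(0)}\to\B(M)$. If $\kappa\in\mu_0+\Lambda_S$ and $T\in\B(V_\kappa)$, then $\varphi_m(\Psi(T))=j_\kappa^*Tj_\kappa$.
\end{lemma}

\bp
We will find $\varphi_m(x)\in\B(M)$ such that $\|x_\mu j_\mu-j_\mu\varphi_m(x)\|\to0$. This gives both the existence of the limit and multiplicativity, while the other properties are inherited from the maps $j_\mu^*\cdot j_\mu$. By~\eqref{eq:core} it suffices to consider $x=\Psi(T)$ with $T\in\B(V_\kappa)$. If $\kappa(i)>m(i)$ for some~$i$, then $x_\mu=0$ near $m$. Otherwise, by~\eqref{eq:cut}, we can increase $\kappa$ without changing $x_\mu$ near $m$ and assume that $\kappa\in\mu_0+\Lambda_S$.

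The weights near $m$ then have the form $\mu=\kappa+\nu$ with $\nu\in\Lambda_S$, and by~\eqref{eq:j}
$$
x_\mu j_\mu\eta=w_{\kappa,\nu}^*(Tj_\kappa\eta\otimes\xi_\nu)=j_\mu j_\kappa^*Tj_\kappa\eta+w_{\kappa,\nu}^*\big((1-j_\kappa j_\kappa^*)Tj_\kappa\eta\otimes\xi_\nu\big).
$$
The vector $(1-j_\kappa j_\kappa^*)Tj_\kappa\eta$ is a sum of vectors of weights $\kappa-\beta$ with $\beta\in Q_+\setminus\Z_+S$. For such $\beta$ we have $(\nu,\beta)\to\infty$ as $\mu\to m$. So the last term tends to zero by Lemma~\ref{lem:cartan}.
\ep

The following result extends~\cite[Theorem~4.3]{BGN}, and for $q=1$ the continuous field of~\cite{Lan}, from a ray to the whole chamber.

\begin{theorem}\label{thm:field}
Let $G$ be a simply connected semisimple compact Lie group and $q\ge1$. For every $m\in\bar P_+$, the homomorphism $\pi_m=(\varphi_m\otimes\iota)\alpha$ maps $\TT^{(0)}_{P_+,q}$ onto $A_m$, and
\begin{equation}\label{eq:norm}
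\|\pi_m(x)\|=\lim_{\mu\to m}\|x_\mu\|\quad\text{for all}\quad x\in\TT^{(0)}_{P_+,q}.
\end{equation}
Consequently, $\TT^{(0)}_{P_+,q}$ is the algebra of sections of a continuous field of C$^*$-algebras over $\bar P_+$ with fibers $A_m$.
\end{theorem}

\bp
The image of $\pi_m$ lies in $A_m$ by the $K^S_q$-equivariance of $\varphi_m$. To prove surjectivity, for $\kappa\in\mu_0+\Lambda_S$ and $\xi\in V_\kappa$ consider the column
$$
u_\xi=(j_\kappa^*\otimes1)U_\kappa(\xi\otimes1)\in M\otimes\C[G_q].
$$
By~\eqref{eq:action} and Lemma~\ref{lem:symbol} we have $\pi_m(S_\xi S_\zeta^*)=u_\xi u_\zeta^*$ for $\xi,\zeta\in V_\kappa$. If $\xi\in V_{\mu_0}$, $\nu\in\Lambda_S$ and $\eta\in V_\nu$, then $u_{w_{\mu_0,\nu}^*(\xi\otimes\eta)}=u_\xi z_\eta$ by the definition of $j_{\mu_0+\nu}$. By Lemma~\ref{lem:span} for $\Lambda_S$, the image of $\pi_m$ therefore contains $u_\xi bu_\zeta^*$ for all $\xi,\zeta\in V_{\mu_0}$ and $b\in C(K^S_q\backslash G_q)$. Now let $u_k$ be the columns corresponding to an orthonormal basis in $V_{\mu_0}$. They satisfy
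$$
\sum_ku_ku_k^*=1,\qquad(\iota\otimes(\res\otimes\iota)\Delta)(u_k)=W_{12}(u_k)_{13}.
$$
Hence for $a\in A_m$ the elements $u_k^*au_l$ lie in $C(K^S_q\backslash G_q)$, and $a=\sum_{k,l}u_k(u_k^*au_l)u_l^*$ is in the image of $\pi_m$.

Next, let $J$ be the closed ideal of $\TT^{(0)}$ generated by the functions in $C(\bar P_+)$ vanishing at $m$. It is $G_q$-invariant, and the norm of $x$ modulo $J$ is $\limsup_{\mu\to m}\|x_\mu\|$. Since $\pi_m(g)=g(m)1$ for $g\in C(\bar P_+)$, the homomorphism $\pi_m$ factors through $\TT^{(0)}/J$. By~\eqref{eq:core} and the proof of Corollary~\ref{cor:ergodic} we have $E(\TT^{(0)})=C(\bar P_+)$, so the action on $\TT^{(0)}/J$ is ergodic. Lemma~\ref{lem:injective} now gives $\|\pi_m(x)\|=\limsup_{\mu\to m}\|x_\mu\|$.

For the lower limit we use Berezin symbols, as in~\cite[Section~4.1]{BGN}. If $x$ is a finite sum of elements $\Psi(T)$, then $\alpha(x)$ lies in the algebraic tensor product $\TT^{(0)}\otimes\C[G_q]$, and so
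$$
\pi_m(x)=\lim_{\mu\to m}(j_\mu^*\otimes1)U_\mu(x_\mu\otimes1)U_\mu^*(j_\mu\otimes1)
$$
in norm. Hence $\|\pi_m(x)\|\le\liminf_{\mu\to m}\|x_\mu\|$, and by density this holds for all $x\in\TT^{(0)}$. This proves~\eqref{eq:norm}.

We have shown that $\TT^{(0)}$ is a $C(\bar P_+)$-algebra with fibers $A_m$. As $P_+$ is dense in $\bar P_+$, identity~\eqref{eq:norm} implies that the functions $m\mapsto\|\pi_m(x)\|$ are continuous, which completes the proof.
\ep

\bigskip

\end{document}
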